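\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\T}{^{\top}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\bw}{\tilde b_\omega}

\title{\LARGE\bf Hybrid Observers for Inertial Navigation with a Biased IMU: An Exact Gain Condition and Uniform Convergence Along All Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the attitude, position and linear velocity of a rigid body, together with its gyro and accelerometer biases, from inertial and landmark measurements. Two hybrid observers on $SE_2(3)\times\mathbb{R}^6$ are presented. For the first, which has fixed gains, we give a closed-form necessary and sufficient condition for uniform global exponential stability under a bound on the angular velocity. The second replaces the usual matrix Riccati equation by a scalar one. It is uniformly globally exponentially stable at any prescribed rate, with an absolute overshoot constant, and needs no assumption on the motion. Its only hypothesis, that the landmarks are not collinear, is necessary. Under noise, its asymptotic bias errors are within an absolute factor of the best that any estimator can guarantee.
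\end{abstract}

\section{INTRODUCTION}
A vehicle without satellite positioning can navigate by combining an inertial measurement unit (IMU) with observations of known landmarks. The invariant extended Kalman filter \cite{BB} solves this problem with local guarantees. The topology of $SO(3)$ prevents a continuous observer evolving on the group from being globally convergent, and hybrid observers were introduced to get around this obstruction \cite{BAT}.

Wang and Tayebi \cite{WT} obtained the first global results of this kind on $SE_2(3)$. With an unbiased IMU, their observers are uniformly globally exponentially stable (UGES) whenever three landmarks are non-collinear. Their result for biased gyro and accelerometer measurements \cite[Theorem 5]{WT} is weaker. It needs a $9\times9$ Riccati equation, it assumes that the position, the velocity, the angular velocity $\omega$ and its derivative are bounded, and its constants depend on the initial conditions.

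The closest later work is by Shanbhag and Chang \cite{SC}. They reconstruct the pose from the landmarks, let the attitude estimate leave $SO(3)$, and prove global exponential convergence with both biases, assuming only that $\omega$ is bounded. One of their observers uses a matrix Riccati equation. The other has constant gains, subject to sufficient matrix inequalities that involve the bound on $\omega$. The embedding method of Liu and Shen \cite{LS} is global with an accelerometer bias and semi-global once a gyro bias is added. We know of no result that dispenses with the bound on $\omega$, or that identifies which constant gains work. The common difficulty is that a fast rotation averages out the effect of the accelerometer bias on the position.

This paper settles both questions. Its contributions are the following.
1) For fixed position, velocity and bias gains $k_p,k_v,k_a$, stability for all motions with $\|\omega\|\le\Omega$ holds if and only if
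\begin{equation}\label{eq:gain}
k_pk_v-k_a>\sqrt{k_v}\Big(k_p\Omega+\tfrac12\max\{\Omega-k_p,0\}^2\Big).
\end{equation}
We also determine the worst-case exponent of the translational error. The same condition decides when the Riccati gains in \cite[Theorem 5]{WT} can be replaced by constant scalars.
2) A variable-gain observer is UGES over \emph{all} motions, at any prescribed rate and with at most two jumps. Thus the conclusion proved in \cite{WT} for an unbiased IMU holds with both biases, under the same single hypothesis.
3) The sensitivity of its bias estimates to noise, and its overshoot when the analysis is restarted at a later time, have the optimal order in $\Omega$.

Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:design} presents the two observers, and Section \ref{sec:noise} treats noise and lower bounds. The proofs are in the Appendix.

\section{Preliminary Material}\label{sec:prelim}
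\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm, $e_1,e_2,e_3$ for the canonical basis of $\mathbb{R}^3$, and $u^\times$ for the matrix of $y\mapsto u\times y$. An element of $SE_2(3)$ is identified with a triple $(R,v,p)\in SO(3)\times\mathbb{R}^3\times\mathbb{R}^3$. For $E\in SO(3)$, $\log E$ is a vector $\theta$ with $\|\theta\|\le\pi$ and $E=\exp(\theta^\times)$. Either choice may be made when $\|\theta\|=\pi$. If $\dot E=Eu^\times$ and $\|\theta\|<\pi$, then $\dot\theta=Ju$, where \cite{BM}
\[
J=I_3+\tfrac12\theta^\times+\frac{1-\alpha}{\|\theta\|^2}(\theta^\times)^2,\quad \alpha=\tfrac{\|\theta\|}{2}\cot\tfrac{\|\theta\|}{2}.
\]
Since $0\le1-\alpha\le\|\theta\|/\pi$, one has
\begin{equation}\label{eq:J}
\begin{gathered}
J\theta=J\T\theta=\theta,\qquad u\T Ju\ge\alpha\|u\|^2,\\
\|(J-I_3)u\|\le\|\theta\times u\|.
\end{gathered}
\end{equation}
Moreover, $\alpha\ge\pi/4$ when $\|\theta\|\le\pi/2$.

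\subsection{Hybrid Systems Framework}
A hybrid system follows a differential equation on a flow set $\mathcal F$ and may be reset on a jump set $\mathcal J$. Its solutions are indexed by the time $t$ and the number of jumps $j$, and a superscript $+$ marks the value after a jump \cite{GST}.

\begin{defn}
An observer with estimation error $\tilde x$ is UGES over a class of motions if its maximal solutions exist for all $t\ge0$ and there are $\kappa,\lambda>0$ such that
\[
\|\tilde x(t,j)\|\le\kappa e^{-\lambda(t+j)}\|\tilde x(0,0)\|
\]
for all motions in the class, all biases and all initial estimates.
\end{defn}
Auxiliary gain variables start from values fixed by the designer, as a Riccati matrix does. When the number of jumps has a uniform bound, it suffices to prove the estimate with $t$ in place of $t+j$.

\subsection{Kinematics and Measurements}
A \emph{motion} is a solution on $[0,\infty)$ of
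\begin{equation}\label{eq:kin}
\dot R=R\omega^\times,\qquad \dot p=v,\qquad \dot v=\g+Ra,
\end{equation}
where $\g$ is the gravity vector. The angular velocity $\omega$ and the apparent acceleration $a$ are continuous and otherwise arbitrary. The measurements are
\[
\omega_y=\omega+b_\omega,\quad a_y=a+b_a,\quad y_i=R\T(p_i-p),
\]
with unknown constant biases $b_\omega,b_a$ and known landmarks $p_1,\dots,p_n$.

\begin{assum}\label{as:1}
The landmarks do not all lie on one line.
\end{assum}

Let $p_c$ and $y_c$ be the means of the $p_i$ and of the $y_i$. Define
\begin{align*}
R_y&:=\arg\min_{Q\in SO(3)}\textstyle\sum_i\|p_i-p_c-Q(y_i-y_c)\|^2,\\
p_y&:=p_c-R_yy_c .
\end{align*}
This requires one $3\times3$ singular value decomposition \cite{Um}. Under Assumption \ref{as:1}, the cost vanishes only at $Q=R$. Hence $(R_y,p_y)=(R,p)$ in the absence of noise, which is the setting until Section \ref{sec:noise}.

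\section{Hybrid Observers Design Using Biased IMU Measurements}\label{sec:design}
\subsection{Continuous Flow and Error Dynamics}
Fix $\gamma>0$, and let $\varpi:=\omega_y-\hat b_\omega$ and $\theta_y:=\log(\hat R\T R_y)$. Both observers flow according to
\begin{equation}\label{eq:flow}
\left\{\begin{aligned}
\dot{\hat R}&=\big(R_y(\varpi+4\gamma\theta_y)\big)^\times\hat R,\qquad \dot{\hat b}_\omega=-4\gamma^2\theta_y,\\
\dot{\hat p}&=\hat v+k_p(p_y-\hat p),\\
\dot{\hat v}&=\g+R_y(a_y-\hat b_a)+k_v(p_y-\hat p),\\
\dot{\hat b}_a&=-k_aR_y\T(p_y-\hat p),
\end{aligned}\right.
\end{equation}
with flow and jump sets
\[
\mathcal F:=\{\|\theta_y\|\le\pi/2\},\qquad \mathcal J:=\{\|\theta_y\|\ge\pi/2\}.
\]
The first line of \eqref{eq:flow} is the direct complementary filter of \cite{MHP} with a logarithmic innovation. The other three lines are those of \cite{SC}. As in \cite{WT}, the jumps reset the estimate itself. The attitude loop is only a tool here, and the main work concerns the gains $k_p,k_v,k_a$.

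Define $\theta:=\log(\hat R\T R)$, $\bw:=\hat b_\omega-b_\omega$, $\tilde p:=p-\hat p$, $\tilde v:=v-\hat v$, $\tilde b_a:=\hat b_a-b_a$ and $\tilde x:=(\theta,\bw,\tilde p,\tilde v,\tilde b_a)$. The matrix $E=\hat R\T R$ obeys $\dot E=E(\bw-4\gamma\theta)^\times$, so that
\begin{equation}\label{eq:att}
\dot\theta=J\bw-4\gamma\theta,\qquad \dot{\tilde b}_\omega=-4\gamma^2\theta .
\end{equation}
With $\beta:=R\tilde b_a$ and $w:=R\omega$, the vector $\x:=(\tilde p,\tilde v,\beta)$ obeys
\begin{equation}\label{eq:tr}
\dot{\tilde p}=\tilde v-k_p\tilde p,\quad \dot{\tilde v}=\beta-k_v\tilde p,\quad \dot\beta=w\times\beta-k_a\tilde p .
\end{equation}
None of the jumps below changes $\x$.

\begin{rem}
The errors used in \cite{WT} are $\sin(\|\theta\|/2)$, $v-\tilde R\hat v$ and $p-p_c-\tilde R(\hat p-p_c)$, where $\tilde R=R\hat R\T$. If one outputs the computable quantities $\tilde R\T\hat v$ and $p_c+\tilde R\T(\hat p-p_c)$ in place of $\hat v$ and $\hat p$, the last two errors become our $\tilde v$ and $\tilde p$. The stability results of this section therefore hold for either notion of error.
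\end{rem}

\begin{lem}\label{lem:att}
Let $N:=(\|\bw-\gamma\theta\|^2+\gamma^2\|\theta\|^2)^{1/2}$. On every interval of flow, $\dot N\le-\frac34\gamma N$ and $\int N\,dt\le35$.
\end{lem}
See Appendix \ref{ap:att} for the proof.

\subsection{Fixed-Gain Hybrid Observer Design}
Let $k_p,k_v,k_a>0$ be constant. The observer $\mathcal H^f$ consists of \eqref{eq:flow} on $\mathcal F$ and the jump
\begin{equation}\label{eq:jf}
\hat R^+=R_y,\qquad \hat b_\omega^+=\omega_y\qquad\text{on }\mathcal J.
\end{equation}
Variables not listed in a jump map keep their values.

We first find the worst-case behavior of \eqref{eq:tr} under the constraint $\|w\|\le\Omega$. Put
\[
q(s):=s^2+k_ps+k_v,\qquad \chi(s):=sq(s)+k_a,
\]
and let $\sigma_0$ be the largest real part of a root of $\chi$. For real $\sigma$, define polynomials $f_\sigma$ and $g_\sigma$ by
\begin{align*}
f_\sigma(\nu^2)&:=|\chi(\sigma+i\nu)|^2-\Omega^2|q(\sigma+i\nu)|^2,\\
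g_\sigma(\nu^2)&:=\operatorname{Re}\big(\chi(\sigma+i\nu)\,\overline{q(\sigma+i\nu)}\big),
\end{align*}
for $\nu\in\mathbb{R}$. Then $f_\sigma$ is a monic cubic and $\deg g_\sigma\le2$. Let $\Sigma$ be the set of $\sigma$ for which some $m\in[0,1]$ and $r\ge0$ satisfy
\begin{equation}\label{eq:Sigma}
\begin{aligned}
(1-m)g_\sigma(0)+mg_\sigma(r)&=0,\\
(1-m)f_\sigma(0)+mf_\sigma(r)&\le0 .
\end{aligned}
\end{equation}

\begin{prop}\label{pr:exp}
The set $\Sigma$ is compact and contains $\sigma_0$. Moreover:
\begin{itemize}
\item[1)] For each $\sigma\in\Sigma$, there are a signal $w(t)=\exp(\nu te_3^\times)w(0)$ with $\|w(0)\|\le\Omega$ and a nonzero solution of \eqref{eq:tr} with $\|\x(t)\|=e^{\sigma t}\|\x(0)\|$.
\item[2)] For each $\sigma>\sigma_0$ outside $\Sigma$, there is a constant $C$ such that $\|\x(t)\|\le Ce^{\sigma(t-s)}\|\x(s)\|$ for all $t\ge s$, all measurable $w$ with $\|w\|\le\Omega$, and all solutions of \eqref{eq:tr}.
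\end{itemize}
Hence $\sigma^*:=\max\Sigma$ is the exact worst-case exponent of \eqref{eq:tr}.
\end{prop}
See Appendix \ref{ap:exp} for the proof. Item 2) is an argument with integral quadratic constraints \cite{MR}. Exactness of such tests is known in other settings, for instance in discrete time \cite{VL} and for nonlinearities lifted to higher dimension \cite{KS}. Here the worst case reduces to the frequencies $0$ and $\pm\nu$, and a coning motion realizes it in $\mathbb{R}^3$.

\begin{thm}\label{th:fixed}
Let Assumption \ref{as:1} hold, and let $\Omega\ge0$ and $\gamma>2\Omega/\pi$. Along motions with $\|\omega\|\le\Omega$, the observer $\mathcal H^f$ jumps at most once. The following statements are equivalent:
\begin{itemize}
\item[1)] $\mathcal H^f$ is UGES over the motions with $\|\omega\|\le\Omega$.
\item[2)] $\tilde x\to0$ from every initial estimate, for every motion with $\|\omega\|\le\Omega$, bounded $\dot\omega$ and constant $p$.
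\item[3)] The gains satisfy \eqref{eq:gain}.
\end{itemize}
When they hold, every rate $\lambda<\min\{3\gamma/4,-\sigma^*\}$ is achieved, and no rate above $-\sigma^*$ is.
\end{thm}
\begin{proof}
See Appendix \ref{ap:fixed}.
\end{proof}

\begin{rem}
For $\Omega=0$, \eqref{eq:gain} is the Routh--Hurwitz condition. In general it cannot be found by testing constant rotations. For constant $w$, the modes of \eqref{eq:tr} are the roots of $\chi$ and of $\chi\pm i\|w\|q$. When $\chi$ is Hurwitz, they first reach the imaginary axis at $\|w\|=(k_pk_v-k_a)/(k_p\sqrt{k_v})$. The gains $(k_p,k_v,k_a)=(1,36,6)$ thus tolerate every constant $\omega$ with $\|\omega\|<5$. Yet \eqref{eq:gain} requires $\Omega<3$, and
\[
\tilde p(t)=\big(3\cos(\sqrt{40}\,t),\ 3\sin(\sqrt{40}\,t),\ 1\big)
\]
is the position error for a coning motion with $\|\omega\|=3$.
\end{rem}

\begin{rem}
Condition \eqref{eq:gain} is also exact for the translational part of the constant-gain observer in \cite{SC}. For the gains $(10,40,2)$ given there, the inequalities of \cite{SC} require at least $\Omega<2\sqrt2$, while the true threshold is $39.8/\sqrt{40}\approx6.29$. The authors of \cite{SC} also ask for a constant-gain observer that needs no known bound on $\omega$. Since \eqref{eq:gain} forces $\Omega<\sqrt{k_v}$, none exists with this structure.
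\end{rem}

The same condition governs the original design of \cite{WT}.

\begin{cor}\label{co:WT}
Let Assumption \ref{as:1} hold. In the observer of \cite[Theorem 5]{WT}, in the notation used there, replace the Riccati gains by $k_cK_p=k_pI_3$, $k_cK_v=k_vI_3$ and $k_cK_a=k_aI_3$. Its errors converge to zero exponentially, from every initial estimate and for every motion with bounded $(p,v)$ and $\|\omega\|\le\Omega$, if and only if \eqref{eq:gain} holds.
\end{cor}
See Appendix \ref{ap:WT} for the proof.

\subsection{Variable-Gain Hybrid Observer Design}
To remove the bound on $\omega$, we add two scalar states:
\begin{equation}\label{eq:aux}
\begin{aligned}
\dot\ell&=\varrho\,\ell, &\ell(0)&=32\gamma,\\
\dot\tau&=(1-2\gamma\tau)^2,\quad &\tau(0)&=1/(2\gamma),
\end{aligned}
\end{equation}
where $\varrho:=\max\{\gamma+\|\varpi\|-\ell/32,\ -\gamma/16\}$. The gains are
\begin{equation}\label{eq:vg}
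k_p=2\ell+\varrho,\qquad k_v=\ell^2,\qquad k_a=\gamma\ell^2 .
\end{equation}
The observer $\mathcal H^v$ consists of \eqref{eq:flow}, \eqref{eq:aux} and \eqref{eq:vg} on $\mathcal F$, and the jump
\begin{equation}\label{eq:jv}
\hat R^+=R_y,\quad \hat b_\omega^+=\hat b_\omega-\theta_y/\tau,\quad \tau^+=0\quad\text{on }\mathcal J.
\end{equation}
A jump sets $\theta_y=0$, so the solution then flows for a positive time, and $\tau>0$ at every jump. The bias reset is a dead-beat correction, in the spirit of \cite{KJ}.

The idea of updating a high gain by a scalar Riccati equation is due to Praly \cite{Pr}; see also \cite{APA}. A standard high-gain tuning would take $k_a\propto\ell^3$ and would give estimates that degrade with $\ell$. The choice $k_a\propto\ell^2$ and the term $\varrho$ in $k_p$ prevent this. The gain $\ell$ may lag behind $\|\omega\|$ by any factor. The proof compensates for the lag with the decrease of the bounded quantity $1/\ell$.

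We measure the error in the norm
\[
\|\tilde x\|_\gamma^2:=\|\theta\|^2+\|\tilde p\|^2+\frac{\|\bw\|^2+\|\tilde v\|^2}{\gamma^2}+\frac{\|\tilde b_a\|^2}{\gamma^4},
\]
and write $\|\x\|_\gamma$ for its translational part.

\begin{thm}\label{th:var}
There is an absolute constant $\kappa$ with the following property. Let Assumption \ref{as:1} hold. For every $\gamma>0$, every motion, all biases and every initial estimate, each maximal solution of $\mathcal H^v$ exists for all $t\ge0$, jumps at most twice, and satisfies
\begin{equation}\label{eq:main}
\|\tilde x(t,j)\|_\gamma\le\kappa\,e^{-\gamma t/2}\,\|\tilde x(0,0)\|_\gamma .
\end{equation}
In particular, $\mathcal H^v$ is UGES over all motions. Conversely, if Assumption \ref{as:1} fails, no observer converges for all motions and biases, even among motions at rest.
\end{thm}
\begin{proof}
See Appendix \ref{ap:var}.
\end{proof}

\section{Measurement Noise and Performance Limits}\label{sec:noise}
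The gains of $\mathcal H^v$ grow with the angular velocity, which amplifies noise. We now show that the amplification has the order that any estimator must accept. Suppose that $\|\omega\|\le\Omega$, with $\Omega$ unknown to the observer. Suppose also that the observer receives continuous signals $R_y\in SO(3)$, $p_y$, $\omega_y$ and $a_y$ with
\begin{equation}\label{eq:noise}
\begin{gathered}
\|\log(R\T R_y)\|\le\epsilon_R,\quad \|\omega_y-b_\omega-\omega\|\le\epsilon_\omega,\\
\|p_y-p\|\le\epsilon_p,\quad \|R_y(a_y-b_a)-Ra\|\le\epsilon_a .
\end{gathered}
\end{equation}
The levels $\epsilon_p$ and $\epsilon_a$ include the effect of attitude noise, which scales with the distance to the landmarks and with $\|a\|$. Let $\bar\Omega:=\gamma+\Omega$.

\begin{thm}\label{th:noise}
There are absolute constants $\varepsilon_0,C>0$ such that the following holds whenever $\bar\Omega\epsilon_R+\epsilon_\omega\le\varepsilon_0\gamma$. From every initial estimate, each maximal solution of $\mathcal H^v$ exists for all $t\ge0$, jumps finitely many times, and satisfies $\limsup\ell\le C\bar\Omega$ and
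\begin{align*}
\limsup\big(\gamma\|\theta\|+\|\bw\|\big)&\le C(\bar\Omega\epsilon_R+\epsilon_\omega),\\
\limsup\|\tilde p\|&\le C(\epsilon_p+\epsilon_a/\gamma^2),\\
\limsup\|\tilde v\|&\le C(\bar\Omega\epsilon_p+\epsilon_a/\gamma),\\
\limsup\|\tilde b_a\|&\le C(\bar\Omega^2\epsilon_p+\epsilon_a).
\end{align*}
Conversely, consider any estimator driven by these signals, even one that knows $\Omega$ and the noise levels. Over the motions, biases and signals allowed by \eqref{eq:noise}, the worst-case upper limits of $\|\bw\|$, $\|\tilde p\|$, $\|\tilde v\|$ and $\|\tilde b_a\|$ are at least
\[
\Omega\sin\epsilon_R+\epsilon_\omega,\quad \epsilon_p,\quad \Omega\epsilon_p,\quad \Omega^2\epsilon_p+\epsilon_a,
\]
respectively.
\end{thm}
\begin{proof}
See Appendix \ref{ap:noise}.
\end{proof}
For $\Omega\ge\gamma$, both bias errors are therefore optimal up to an absolute factor. So is the effect of $\epsilon_p$ on the position and velocity errors.

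The estimate \eqref{eq:main} starts from the prescribed value $\ell(0)$. Starting from a later time $s$, the proof of Theorem \ref{th:var} gives
\begin{equation}\label{eq:restart}
\|\x(t)\|_\gamma\le C\,\frac{\ell(s)}{\gamma}\,e^{-\gamma(t-s)/2}\|\x(s)\|_\gamma ,
\end{equation}
and $\ell\le32\bar\Omega$ if $\|\varpi\|\le\Omega$ throughout. No choice of gains, including those of a matrix Riccati equation, removes this factor.

\begin{prop}\label{pr:over}
In \eqref{eq:tr}, let $w=\Omega e_3$ with $\Omega>0$, and replace $k_p,k_v,k_a$ by arbitrary locally integrable $3\times3$ matrix functions of time. If all solutions satisfy $\|\x(t)\|_\gamma\le\kappa'e^{-\gamma(t-s)/2}\|\x(s)\|_\gamma$ for all $t\ge s\ge0$, then $\kappa'\ge\Omega/(2\gamma)$.
\end{prop}
See Appendix \ref{ap:over} for the proof.

\section{Conclusions}
With continuous landmark measurements and both IMU biases unknown, non-collinearity of the landmarks is necessary and sufficient for the existence of an observer that is UGES over all motions. Any rate can be prescribed, and two auxiliary scalars suffice. Fixed scalar gains work exactly in the region \eqref{eq:gain}. The absolute constants in Theorems \ref{th:var} and \ref{th:noise} have not been optimized, and the values given by our proofs are very conservative. Sharpening them, experimental validation, and intermittent landmark measurements are left for future work.

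\appendix
In Appendices \ref{ap:att}, \ref{ap:var}, \ref{ap:noise} and \ref{ap:over}, we use $\gamma t$ as the time variable. This reduces the statements to $\gamma=1$ and turns $\|\cdot\|_\gamma$ into the Euclidean norm. The constant $C$ may change from line to line, and in those appendices it is absolute. Inequalities for derivatives of norms hold almost everywhere.

\subsection{Proof of Lemma \ref{lem:att}}\label{ap:att}
Let $\phi:=\bw-\theta$. By \eqref{eq:J} and \eqref{eq:att}, $\dot\phi=-J\phi-\theta$ and $\dot\theta=J\phi-3\theta$. Therefore
\begin{equation}\label{eq:N}
N\dot N=-\phi\T J\phi-3\|\theta\|^2\le-\tfrac\pi4N^2\le-\tfrac34N^2 .
\end{equation}
During a flow of duration at most one, $\bw$ changes by at most $2\pi$ and $\theta$ by at most $\pi$. So $N$ changes by at most $4\pi<13$.

If the flow interval has length at most one, integration gives $\frac34\int N\le13$. If it is longer and starts at $s$, then
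\[
(1-e^{-3/4})N(s)\le N(s)-N(s+1)\le13 .
\]
In that case $\frac34\int N\le N(s)\le26$. In both cases $\int N\le35$.

\subsection{Proof of Proposition \ref{pr:exp}}\label{ap:exp}
Let $D=d/dt$. The system \eqref{eq:tr} is equivalent to
\begin{equation}\label{eq:poly}
\tilde v=(D+k_p)\tilde p,\quad \beta=q(D)\tilde p,\quad \chi(D)\tilde p=w\times\beta .
\end{equation}

\emph{Step 1: coning solutions.} Given \eqref{eq:Sigma}, set $\nu=\sqrt r$ and
\[
\tilde p(t)=e^{\sigma t}\exp(\nu te_3^\times)\big(\sqrt m\,e_1+\sqrt{1-m}\,e_3\big).
\]
Let $\beta=q(D)\tilde p$ and $u=\chi(D)\tilde p$. Identify the plane spanned by $e_1,e_2$ with $\mathbb{C}$. On $\tilde p$, the operator $D$ acts as $\sigma+i\nu$ in that plane and as $\sigma$ along $e_3$. Hence \eqref{eq:Sigma} says exactly that $u\T\beta=0$ and $\|u\|\le\Omega\|\beta\|$.

The norm of $e^{-\sigma t}\beta$ is constant. It is nonzero, because $\beta\equiv0$ would give both $u=0$ and $u=\dot\beta+k_a\tilde p\ne0$. The signal $w:=\beta\times u/\|\beta\|^2$ satisfies $w\times\beta=u$ and has the required form. This proves item 1).

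The coefficients of \eqref{eq:tr} are bounded, so item 1) shows that $\Sigma$ is bounded. Taking $m=1$ and a root $\sigma_0+i\nu$ of $\chi$ shows that $\sigma_0\in\Sigma$.

\emph{Step 2: a moment inequality.} On the compact set $K=[0,1]\times[0,\infty]$, define
\[
F_\sigma(m,r):=(1-m)f_\sigma(0)+m\frac{f_\sigma(r)}{1+r^3},
\]
and define $G_\sigma$ from $g_\sigma$ in the same way. At $r=\infty$ the two quotients equal $1$ and $0$, respectively. Both functions are jointly continuous in $(\sigma,m,r)$.

We claim that $\sigma\in\Sigma$ if and only if $G_\sigma=0$ and $F_\sigma\le0$ at some point of $K$. For finite $r$, this is a rescaling of the weights in \eqref{eq:Sigma}. For $r=\infty$, the two conditions force $m<1$, $f_\sigma(0)\le0$ and $g_\sigma(0)=0$, which is \eqref{eq:Sigma} with $m=0$. The claim follows. It shows that $\Sigma$ is closed, and that for $\sigma\notin\Sigma$ there is $c>0$ with $\max\{F_\sigma,|G_\sigma|\}\ge c$ on $K$.

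Fix such a $\sigma$. Let $\mu$ be a positive measure on $[0,\infty)$ whose moments $M_0,\dots,M_3$ are finite and positive. Let $\mu'$ have mass $M_1^2/M_2$ at the point $M_2/M_1$ and mass $M_0-M_1^2/M_2$ at $0$. By the Cauchy--Schwarz inequality, $\mu'$ is a positive measure and its third moment $M_2^2/M_1$ is at most $M_3$. Its moments of order $0,1,2$ equal those of $\mu$. Since $f_\sigma$ is a monic cubic and $\deg g_\sigma\le2$,
\[
\textstyle\int f_\sigma\,d\mu'\le\int f_\sigma\,d\mu,\qquad \int g_\sigma\,d\mu'=\int g_\sigma\,d\mu .
\]
After division by $W:=\int(1+r^3)\,d\mu'$, the two left-hand sides are the values of $F_\sigma$ and $G_\sigma$ at one point of $K$. Also $M_0+M_1+M_2\le3W$. We conclude that
\begin{equation}\label{eq:mom}
M_0+M_1+M_2\le\tfrac3c\max\Big\{\textstyle\int f_\sigma\,d\mu,\ \big|\int g_\sigma\,d\mu\big|\Big\}.
\end{equation}

\emph{Step 3: the upper bound.} Let $\sigma>\sigma_0$ lie outside $\Sigma$. It suffices to treat $s=0$ and $\x(0)\ne0$. The constants below do not depend on $w$, on the solution or on $T$.

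Fix $T>0$ and replace $w$ by zero after $T$, which does not change $\x(T)$. Since $\sigma>\sigma_0$, the function $z:=e^{-\sigma t}\tilde p$ belongs to the Sobolev space $H^3(0,\infty)$. Extend $z$ to $t<0$ by its Taylor polynomial of degree two at $0$, multiplied by a fixed smooth cutoff equal to one near $0$. Then $z\in H^3(\mathbb{R})$, and its $H^3(-\infty,0)$ norm is at most $C\|\x(0)\|$.

For $t>0$, \eqref{eq:poly} shows that $\chi(D+\sigma)z$ is orthogonal to $q(D+\sigma)z$ and has at most $\Omega$ times its norm. Let $\mu$ be the image of $\|\hat z(\nu)\|^2d\nu$ under $\nu\mapsto\nu^2$, where $\hat z$ is the unitary Fourier transform of $z$. By Plancherel's theorem, with norms and inner product in $L^2(\mathbb{R})$,
\begin{align*}
\textstyle\int f_\sigma\,d\mu&=\|\chi(D+\sigma)z\|^2-\Omega^2\|q(D+\sigma)z\|^2,\\
\textstyle\int g_\sigma\,d\mu&=\langle\chi(D+\sigma)z,\ q(D+\sigma)z\rangle .
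\end{align*}
The half-line $t>0$ contributes a nonpositive amount to the first line and nothing to the second. So the right-hand side of \eqref{eq:mom} is at most $C\|\x(0)\|^2$.

The left-hand side of \eqref{eq:mom} is the squared $H^2$ norm of $z$. For $t>0$, $e^{-\sigma t}\x$ is a fixed linear function of $(z,\dot z,\ddot z)$. Hence $Y:=e^{-2\sigma t}\|\x\|^2$ satisfies $\int_0^\infty Y\le CY(0)$. Finally, $|\dot Y|\le CY$ gives $Y(T)\le CY(0)$, which is item 2).

\subsection{Proof of Theorem \ref{th:fixed}}\label{ap:fixed}
Before a jump, $N\ge\gamma\|\theta\|\ge\gamma\pi/2>\Omega$. After it, $\theta=0$ and $\bw=\omega$, so $N\le\Omega$. By Lemma \ref{lem:att}, no second jump occurs and $N(t,j)\le e^{-3\gamma t/4}N(0,0)$. Together with the linearity of \eqref{eq:tr}, this also shows that solutions exist for all $t\ge0$.

We next show that $\sigma^*<0$ is equivalent to \eqref{eq:gain}. If $k_a\ge k_pk_v$, then \eqref{eq:gain} fails and $\sigma^*\ge\sigma_0\ge0$. Suppose now that $k_a<k_pk_v$, so that $\sigma_0<0$. If $0\in\Sigma$, then $\sigma^*\ge0$. If $0\notin\Sigma$, some $\sigma\in(\sigma_0,0)$ lies outside the closed set $\Sigma$, and the two items of Proposition \ref{pr:exp} give $\sigma^*\le\sigma<0$. It remains to decide whether $0\in\Sigma$.

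A direct computation gives $g_0(r)=k_a(k_v-r)$ and
\[
f_0(r)=(k_a-k_pr)^2+(r-\Omega^2)(k_v-r)^2-\Omega^2k_p^2r .
\]
The first line of \eqref{eq:Sigma} thus means that $r=k_v+y$ with $y\ge0$, and $m=k_v/r$. The coefficient of $r^2$ in $f_0$ is $k_p^2-2k_v-\Omega^2$, so the left-hand side of the second line equals
\[
f_0(k_v)+k_v\,y\,(y+k_p^2-\Omega^2).
\]
Its minimum over $y\ge0$ is
\begin{align*}
&(k_pk_v-k_a)^2-k_vk_p^2\Omega^2-\tfrac14k_v\max\{\Omega^2-k_p^2,0\}^2\\
&=(k_pk_v-k_a)^2-k_v\big(k_p\Omega+\tfrac12\max\{\Omega-k_p,0\}^2\big)^2 .
\end{align*}
This is positive exactly when \eqref{eq:gain} holds.

Item 2) of Proposition \ref{pr:exp} now shows that 3) implies 1), with the stated rates. Clearly 1) implies 2). Next take the signal $w$ from item 1) of Proposition \ref{pr:exp} with $\sigma=\sigma^*$. It is produced by the motion with $\dot R=w^\times R$, constant $p$ and $a=-R\T\g$. For this motion, $\|\omega\|\le\Omega$ and $\dot\omega=R\T\dot w$ is bounded. A suitable initial estimate gives $\|\x(t)\|=e^{\sigma^*t}\|\x(0)\|\ne0$. Therefore 2) implies 3), and no rate exceeds $-\sigma^*$.

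\subsection{Proof of Corollary \ref{co:WT}}\label{ap:WT}
We use two facts from \cite{WT}, with the errors defined there. First, the attitude and gyro-bias loop of the observer is that of \cite[Theorem 3]{WT} and does not involve the translational gains. For the motions considered, that theorem gives finitely many jumps and exponential convergence of $\tilde R$ to $I_3$ and of $\bw$ to zero.

Second, by \cite[Section V]{WT}, the errors $x_1=R\T\tilde p_e$, $x_2=R\T\tilde v$ and $x_3=\tilde b_a$ do not jump, and they satisfy
\begin{align*}
\dot x_1&=-\varpi\times x_1+x_2-k_px_1+d_1,\\
\dot x_2&=-\varpi\times x_2+x_3-k_vx_1+d_2,\qquad \dot x_3=-k_ax_1 .
\end{align*}
When $(p,v)$ is bounded, $\|d_i\|\le C(\|\bw\|+\|I_3-\tilde R\|)$.

Let $\bar R\in SO(3)$ solve $\dot{\bar R}=\bar R\varpi^\times$. Then $(\bar Rx_1,\bar Rx_2,\bar Rx_3)$ solves \eqref{eq:tr} with $w=\bar R\varpi$ and an exponentially decaying input. If \eqref{eq:gain} holds, it also holds for some $\Omega'>\Omega$, and $\|\varpi\|\le\Omega'$ for large $t$. Proposition \ref{pr:exp} and variation of constants give exponential convergence.

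If \eqref{eq:gain} fails, start from $\tilde R=I_3$ and $\bw=0$. Then $d_1=d_2=0$ and $\varpi=\omega$ for all time. With $\bar R=R$, the coning motion of Appendix \ref{ap:fixed} gives an error that does not converge to zero.

\subsection{Proof of Theorem \ref{th:var}}\label{ap:var}
\emph{Step 1: attitude and gyro bias.} One has $0\le\tau\le\frac12$, and $\tau=\frac12$ until the first jump. At that jump $\theta^+=0$ and $\bw^+=\bw-2\theta=\phi-\theta$, so $N^+\le\sqrt2N$. Let $\zeta:=\theta-\tau\bw$. By \eqref{eq:att} and \eqref{eq:aux},
\begin{equation}\label{eq:zeta}
\dot\zeta=(J-I_3)\bw-4(1-\tau)\zeta .
\end{equation}
Since $\theta\times\bw=\zeta\times\bw$, \eqref{eq:J} gives $\frac{d}{dt}\|\zeta\|\le\|\bw\|\|\zeta\|$. Just after the first jump $\zeta=0$, so $\zeta$ remains zero. If a second jump occurs, it gives $\theta^+=0$ and $\bw^+=-\zeta/\tau=0$. These errors then stay at zero, and there is no third jump. Lemma \ref{lem:att} and $\|\bw\|\le\sqrt2N$ yield
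\begin{equation}\label{eq:attb}
N(t,j)\le\sqrt2\,e^{-3t/4}N(0,0),\quad \textstyle\int_0^\infty\|\bw\|\,dt\le100 .
\end{equation}
In particular, $\varpi=\omega-\bw$ is locally bounded. Since $\ell\ge32$ is preserved and $\dot\ell\le(1+\|\varpi\|)\ell$, solutions exist for all $t\ge0$.

\emph{Step 2: change of variables.} Put $h:=1/\ell\le\frac1{32}$ and $\rho:=1+\|\varpi\|$. Then $\dot h=\min\{\frac1{32}-\rho h,\frac h{16}\}$, and therefore
\begin{equation}\label{eq:h}
-\rho h\le\dot h\le\tfrac1{32}-\rho h .
\end{equation}
In the variables $\xi:=\ell\tilde p$ and $\eta:=\tilde v-\xi$, the system \eqref{eq:tr} with the gains \eqref{eq:vg} becomes
\begin{equation}\label{eq:xi}
\dot\xi=\ell(\eta-\xi),\quad \dot\eta=\beta-\ell\eta,\quad \dot\beta=w\times\beta-\ell\xi .
\end{equation}
Let $z_1:=\xi-\eta$ and $z_2:=\eta-h\beta$. Then $\ell\xi=\beta+\ell z_1+\ell z_2$, and
\begin{align*}
\dot\beta&=w\times\beta-\beta-\ell z_1-\ell z_2,\\
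\dot z_1&=-\ell z_1+\ell z_2,\\
\dot z_2&=-\ell z_2+\xi-\dot h\beta-h\,w\times\beta .
\end{align*}

\emph{Step 3: Lyapunov function.} Define
\begin{align*}
U&:=\|\beta\|+2\|z_1\|+4\|z_2\|,\qquad \mathcal L:=e^{8h}U,\\
S&:=\|\beta\|+\ell\|z_1\|+\ell\|z_2\| .
\end{align*}
Then $U\le S$ and $\|\xi\|\le hS$. The three equations above give
\[
\dot U\le-S+4hS+4\big(|\dot h|+h\|w\|\big)\|\beta\| .
\]
By \eqref{eq:h}, $|\dot h|\le\frac1{32}+\rho h$. Also $h\|w\|\le\rho h+\frac1{32}\|\omega-\varpi\|$. Hence
\[
\dot U\le-\tfrac34S+\big(8\rho h+\tfrac18\|\omega-\varpi\|\big)U .
\]
The upper bound in \eqref{eq:h} gives $8\dot hU\le(\frac14-8\rho h)U$. The terms containing $\rho$ therefore cancel in $\dot{\mathcal L}$, and
\begin{equation}\label{eq:L}
\dot{\mathcal L}\le e^{8h}\Big(-\tfrac12S+\tfrac18\|\omega-\varpi\|\,U\Big).
\end{equation}
The function $\mathcal L$ does not jump, and $\omega-\varpi=\bw$. By \eqref{eq:attb}, $\mathcal L(t)\le Ce^{-(t-s)/2}\mathcal L(s)$ for $t\ge s$.

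From $\tilde p=h(z_1+z_2+h\beta)$ and $\tilde v=z_1+2z_2+2h\beta$, one gets $\|\x\|\le2U$. From $z_1=2\ell\tilde p-\tilde v$ and $z_2=\tilde v-\ell\tilde p-h\beta$, one gets $U\le9\ell\|\x\|$. As $1\le e^{8h}\le e^{1/4}$, this proves \eqref{eq:restart}. Taking $s=0$, where $\ell=32$, and adding \eqref{eq:attb} proves \eqref{eq:main}.

\emph{Step 4: necessity.} Suppose that the landmarks lie on a line. Let the body rest at a point $p$ of this line, with attitude $R$ equal to any rotation about the direction of the line. Take $b_\omega=0$ and $b_a=R\T\g$. Then $y_i=p_i-p$, $\omega_y=0$ and $a_y=0$ for every such $R$. No observer can converge for two different choices of $R$.

\subsection{Proof of Theorem \ref{th:noise}}\label{ap:noise}
Let $\varepsilon:=(1+\Omega)\epsilon_R+\epsilon_\omega\le\varepsilon_0$. We decrease $\varepsilon_0$ finitely many times below. All $O(\cdot)$ constants are absolute.

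\emph{Step 1: attitude flows.} With $Q:=R\T R_y$, one has
\[
\dot E=E\big(\omega-Q(\varpi+4\theta_y)\big)^\times .
\]
During flows, $\theta_y=\theta+O(\epsilon_R)$ and $\varpi=\omega-\bw+O(\epsilon_\omega)$. Hence \eqref{eq:att} and \eqref{eq:zeta} hold up to terms $O(\varepsilon(1+N))$. Because $\pi/4>3/4$, the computation \eqref{eq:N} gives $\dot N\le-\frac34N+C_1\varepsilon$ for an absolute constant $C_1$. Thus $\bar N:=N-\frac43C_1\varepsilon$ satisfies $\dot{\bar N}\le-\frac34\bar N$.

\emph{Step 2: jumps.} Consider a flow interval between two jumps. At its end $N\ge\pi/2-\epsilon_R$, so $\bar N\ge1$ and $\bar N$ decreases on the whole interval. The bound $13$ in Appendix \ref{ap:att} remains valid, and the argument there gives $\int\bar N\le35$. Hence $\int(1+N)\le C$.

At the start of the interval, $\|\zeta\|=\|\theta\|\le\epsilon_R$. On the interval,
\[
\tfrac d{dt}\|\zeta\|\le\sqrt2N\|\zeta\|+C\varepsilon(1+N).
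\]
Gronwall's inequality gives $\|\theta_y-\tau\bw\|\le C\varepsilon$ at its end. There $\|\theta_y\|=\pi/2$, so $\tau\|\bw\|\ge1$ and
\[
\|\bw^+\|=\|\theta_y-\tau\bw\|/\tau\le C\varepsilon\|\bw\| .
\]
Since also $\|\theta^+\|\le\epsilon_R$, we get $N^+\le C\varepsilon N\le N/2$.

From the second jump on, the values of $N$ just before successive jumps therefore at least halve. They are all at least one, so the number of jumps is finite. Solutions exist for all $t\ge0$ as in Appendix \ref{ap:var}, and $\limsup N\le C\varepsilon$. For large $t$ one has $\|\omega-\varpi\|\le1$, and then \eqref{eq:aux} gives $\limsup\ell\le32(2+\Omega)$.

\emph{Step 3: translation.} Let $\Lambda:=\ell k_p=2\ell^2+\dot\ell$. Since $\dot\ell\ge-\ell/16$, one has $\Lambda\ge\frac32\ell^2$. The noise adds to the three equations \eqref{eq:xi} terms of norm at most
\[
\Lambda\epsilon_p,\qquad \Lambda\epsilon_p+\epsilon_a+\epsilon_R\|\beta\|,\qquad \Lambda\epsilon_p+\epsilon_R\ell\|\xi\|,
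\]
respectively. Both $\|\beta\|$ and $\ell\|\xi\|$ are at most $S$. For large $t$, the derivation of \eqref{eq:L} therefore gives
\[
\dot{\mathcal L}\le-\tfrac14\mathcal L+C(\Lambda\epsilon_p+\epsilon_a).
\]
On the other hand,
\[
\tfrac d{dt}\ell^2+\tfrac14\ell^2=2\ell\big(\dot\ell+\tfrac\ell{16}\big)+\tfrac18\ell^2\ge\tfrac1{16}\Lambda .
\]
By comparison, $\|\beta\|\le\mathcal L\le C(\ell^2\epsilon_p+\epsilon_a)+o(1)$ as $t\to\infty$.

It follows that $y=\|\eta\|$ satisfies
\begin{equation}\label{eq:cmp}
\dot y\le-\ell y+C(\Lambda\epsilon_p+\ell\epsilon_a)+\ell\cdot o(1).
\end{equation}
The function $B:=\ell\epsilon_p+\epsilon_a$ satisfies $\dot B+\ell B\ge\frac13(\Lambda\epsilon_p+\ell\epsilon_a)$. So \eqref{eq:cmp} implies $y\le CB+o(1)$. With this bound on $\|\eta\|$, the function $y=\|\xi\|$ also satisfies \eqref{eq:cmp}, and hence $\|\xi\|\le CB+o(1)$. The upper bounds now follow from $\tilde p=\xi/\ell$, $\tilde v=\xi+\eta$ and the bound on $\ell$.

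\emph{Step 4: lower bounds.} Let $R_y=\exp(\Omega te_3^\times)$. Consider first the two motions and biases
\begin{gather*}
R=R_y,\quad p^\pm=\pm\epsilon_pRe_1,\quad a^\pm=\mp\Omega^2\epsilon_pe_1-R\T\g,\\
b_\omega=0,\qquad b_a^\pm=\pm(\Omega^2\epsilon_p+\epsilon_a)e_1 .
\end{gather*}
Both satisfy \eqref{eq:noise} with the same signals $p_y=0$, $\omega_y=\Omega e_3$ and $a_y=-R\T\g$. At all times their positions, velocities and accelerometer biases differ in norm by $2\epsilon_p$, $2\Omega\epsilon_p$ and $2(\Omega^2\epsilon_p+\epsilon_a)$. For each of these quantities, the upper limit of the error is at least half the difference for one of the two motions.

For the gyro bias, take a common free fall, with $a=a_y=b_a=0$ and $p_y=p$. Let $R^\pm=R_y\exp(\pm\epsilon_Re_1^\times)$, so that
\[
\omega^\pm=\Omega(\cos\epsilon_R\,e_3\pm\sin\epsilon_R\,e_2).
\]
With $b_\omega^\pm=-\omega^\pm\mp\epsilon_\omega e_2$, both motions satisfy \eqref{eq:noise} for $\omega_y=0$. The two biases differ in norm by $2(\Omega\sin\epsilon_R+\epsilon_\omega)$.

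\subsection{Proof of Proposition \ref{pr:over}}\label{ap:over}
Let $\beta(t)=\exp(\Omega te_3^\times)e_1$, $\tilde v=-\dot\beta/\Omega^2$ and $\tilde p=0$. Whatever the gains, this function solves \eqref{eq:tr} with the extra input $-\tilde v$ in the first equation. The input has norm $1/\Omega$. Variation of constants gives
\[
1\le\|\x(t)\|\le\kappa'e^{-t/2}\|\x(0)\|+2\kappa'/\Omega .
\]
Letting $t\to\infty$ proves the claim.

\end{document}
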